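\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\uR}{\underline{\mathcal{R}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tilR}{\widetilde{R}}
\newcommand{\tilP}{\widetilde{P}}

\title{A short proof that pairwise efficiency and monotonicity imply Pareto efficiency in (probabilistic) object allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider lottery rules that assign objects with capacities to agents with strict preferences. \citet{DK} proved that, under \textsl{probabilistic monotonicity}, \textsl{ex-post Pareto efficiency} is equivalent to the combination of \textsl{ex-post pairwise efficiency} and \textsl{ex-post non-wastefulness}. We give a short proof of their theorem, in which the choice of a single agent replaces their counting lemma and their induction over objects. A second short argument, which removes one object from an improvement cycle, proves the theorem again and extends it to the domain where the null object is ranked last. This answers one of their open questions and strengthens the characterization of the Random Serial Dictatorship rule by \citet{Basteck} on that domain.
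\end{abstract}

\section{Introduction}\label{sec:intro}

We study the allocation of indivisible objects, possibly available in several copies, to agents who each consume one object and cannot pay or be paid. A deterministic rule selects a matching for every profile of strict preferences. A lottery rule selects a probability distribution over matchings.\medskip

A matching can fail to be \textsl{Pareto efficient} in two ways: an agent may want a copy that nobody holds, or several agents may gain by passing their objects around a cycle. \textsl{Non-wastefulness} excludes the first failure. \textsl{Pairwise efficiency} excludes the second only for cycles of two agents, so for a single matching the two properties are much weaker than \textsl{Pareto efficiency}.\medskip

For rules, the gap can close. In housing markets, \citet{Ekici} shows that \textsl{pairwise efficiency}, \textsl{strategy-proofness}, and \textsl{individual rationality} single out the Top Trading Cycles rule; see also \citet{ES} and \citet{GT}. \citet[Theorem~1]{DK} show that the gap closes for every lottery rule that satisfies the \textsl{probabilistic monotonicity} of \citet{Basteck}. More recently, \citet{MNO} obtain the same conclusion, with unit capacities, for obviously strategy-proof rules. Those rules need not be monotonic, and their argument does not yield the theorem of \citeauthor{DK}, of which we know only the original proof.\medskip

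Our main contribution is a simpler proof of that theorem (Theorem~\ref{th:main}). The substance of the original proof is that a matching $\nu$ is the only \textsl{pairwise efficient} and \textsl{non-wasteful} one when each agent ranks her $\nu$-object first and follows a common ranking otherwise.\footnote{For housing markets, \citet{DIN} similarly construct profiles at which a given allocation is the only one that is \textsl{individually rational} and \textsl{pairwise efficient}.} \citeauthor{DK} first show that all such matchings use equally many copies of each object. They then run an induction up the common ranking, treating agents according to the object they \emph{want}. We keep their auxiliary profiles and their use of monotonicity, but select one agent according to the object she \emph{holds}. Among the agents who miss their first choice, one who holds the best object in the common ranking always has a partner for a swap. Neither the preliminary count nor the induction is then needed.\medskip

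We also give a second proof that uses no common ranking. It changes the positions of just two objects in order to shorten an improvement cycle, and it remains valid when all agents must rank a null object last (Theorem~\ref{th:restricted}). On that domain, \citet[Theorem~2]{DK} treat deterministic rules by a separate and considerably longer argument, and they leave the case of lottery rules open. Our second proof covers both of their theorems and the open case.\medskip

Section~\ref{sec:model} fixes notation and defines the properties. Section~\ref{sec:results} contains the two proofs, which use no outside results. Section~\ref{sec:previous} applies the second to the Random Serial Dictatorship rule, and Section~\ref{sec:conclusion} concludes.

\section{The model, rules, and properties}\label{sec:model}

We use the model of \citet{DK}. There is a set $N=\{1,\ldots,n\}$ of \emph{agents} and a finite set $O$ of \emph{objects}. Object $o$ comes in $q_o$ copies, and $\sum_{o\in O}q_o\geq n$. A \emph{matching} is a map $\mu:N\to O$ that gives each object $o$ to at most $q_o$ agents. Agent $i$ \emph{holds} $\mu_i$, and object $o$ is \emph{full} at $\mu$ if exactly $q_o$ agents hold it. We write $\M$ for the set of matchings.\medskip

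The \emph{preferences} of agent $i$ are a linear order $R_i$ on $O$, with strict part $P_i$; ``prefers'' always means strictly. The set of all linear orders is $\R$. If $O$ contains a \emph{null object} $\varnothing$, then $\uR$ is the set of linear orders that rank $\varnothing$ last. To \emph{move} an object in a linear order is to change its position while keeping the relative order of all other objects.\medskip

A \emph{lottery rule} $\varphi$ on $\R^N$ (or on $\uR^N$) associates with each profile $R$ in that domain a probability distribution $\varphi(R)$ on $\M$. The probability of $\mu$ is $\varphi_\mu(R)$, and the \emph{support} of $\varphi(R)$ consists of the matchings $\mu$ with $\varphi_\mu(R)>0$. A \emph{deterministic rule} is a lottery rule that always gives probability one to some matching.

\begin{definition}[\textbf{Efficiency properties}]\ \\
At a profile $R$, a matching $\mu$ is
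\begin{itemize}
\item \emph{Pareto efficient} if no matching $\nu\neq\mu$ satisfies $\nu_i\mathbin{R_i}\mu_i$ for all $i\in N$;
\item \emph{non-wasteful} if every object that some agent prefers to her own is full;
\item \emph{pairwise efficient} if no agents $i,j$ satisfy both $\mu_j\mathbin{P_i}\mu_i$ and $\mu_i\mathbin{P_j}\mu_j$.
\end{itemize}
A lottery rule $\varphi$ has one of these properties \emph{ex post} if, for each $R$, every matching in the support of $\varphi(R)$ has it at $R$.
\end{definition}

A profile $R'$ is a \emph{monotonic transformation of $R$ at $\mu$} if, for all $i\in N$ and $o\in O$, $o\mathbin{P'_i}\mu_i$ implies $o\mathbin{P_i}\mu_i$. The next property is Basteck's version, for lotteries, of the monotonicity condition of \citet{Maskin}.

\begin{definition}[\textbf{Probabilistic monotonicity}]\ \\
A lottery rule $\varphi$ is \emph{probabilistically monotonic} if $\varphi_\mu(R')\geq\varphi_\mu(R)$ whenever $R$ and $R'$ are in its domain and $R'$ is a monotonic transformation of $R$ at $\mu$.
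\end{definition}

\section{Main results}\label{sec:results}

We begin with the theorem of \citet[Theorem~1]{DK}.

\begin{theorem}[\textbf{Ex-post pairwise and Pareto efficiency on $\bm{\R^N}$}]\label{th:main}\ \\
Let $\varphi$ be a \textsl{probabilistically monotonic} lottery rule on $\R^N$.
\begin{itemize}
\item[\textbf{\emph{(a)}}] For $\sum_{o\in O}q_o>n$, rule $\varphi$ is \textsl{ex-post Pareto efficient} if and only if it is \textsl{ex-post pairwise efficient} and \textsl{ex-post non-wasteful}.
\item[\textbf{\emph{(b)}}] For $\sum_{o\in O}q_o=n$, rule $\varphi$ is \textsl{ex-post Pareto efficient} if and only if it is \textsl{ex-post pairwise efficient}.
\end{itemize}
\end{theorem}

A mutually beneficial swap and a move to a preferred object that is not full are both Pareto improvements, which gives ``only if.'' In Case~(b) all objects are full at every matching, so \textsl{non-wastefulness} is automatic. It therefore suffices to prove, for arbitrary capacities, that the two weaker properties imply \textsl{ex-post Pareto efficiency}.

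\begin{proof}[\textbf{Proof of Theorem~\ref{th:main}}]
Let $\varphi_\mu(R)>0$, and let $\nu$ be a matching with $\nu_i\mathbin{R_i}\mu_i$ for all $i$. We show that $\nu=\mu$. Fix any linear order $\succ$ on $O$. For each agent $i$, obtain $R'_i$ from $R_i$, and $\tilR_i$ from $\succ$, by moving $\nu_i$ to the top.\medskip

Suppose that the support of $\varphi(\tilR)$ contains a matching $\eta\neq\nu$. Among the agents with $\eta_i\neq\nu_i$, choose $i$ such that $\eta_i$ is highest under $\succ$. She prefers $\nu_i$ to $\eta_i$, so $\nu_i$ is full at $\eta$ by \textsl{non-wastefulness}. Its holders at $\eta$ cannot all hold it at $\nu$, since together with $i$ they would exceed its capacity. Thus some agent $j$ has $\eta_j=\nu_i\neq\nu_j$. As $\eta_j\neq\eta_i$, the choice of $i$ gives $\eta_i\succ\eta_j$. As $\eta_j$ is not the object that $j$ moved to the top, $\eta_i\mathbin{\tilP_j}\eta_j$. But also $\eta_j=\nu_i\mathbin{\tilP_i}\eta_i$, contradicting \textsl{pairwise efficiency}. Hence $\varphi_\nu(\tilR)=1$.\medskip

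Now $R'$ is a monotonic transformation of $\tilR$ at $\nu$, because every $R'_i$ ranks $\nu_i$ first. It is also a monotonic transformation of $R$ at $\mu$, because $\nu_i\mathbin{R_i}\mu_i$ for all $i$. So $\varphi_\nu(R')=1$ and $\varphi_\mu(R')>0$, which forces $\nu=\mu$.
\end{proof}

The profiles $R'$ and $\tilR$, and the comparison in the last paragraph, are those of \citeauthor{DK}. The device of moving a dominating outcome to the top is also familiar from proofs of the theorem of \citet{MS}. The new part is the middle paragraph, which replaces their Observation~1 and all steps of their induction.\medskip

On $\uR^N$, an agent with $\nu_i=\varnothing$ cannot move $\nu_i$ to the top, so the proof above is unavailable. We now give an independent proof that works on both domains. No assumption on $q_\varnothing$ is needed.

\begin{theorem}[\textbf{Ex-post pairwise and Pareto efficiency on $\bm{\uR^N}$}]\label{th:restricted}\ \\
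Statements \emph{(a)} and \emph{(b)} of Theorem~\ref{th:main} also hold for every \textsl{probabilistically monotonic} lottery rule on $\uR^N$.
\end{theorem}

Given $R$ and $\mu$, let $G(R,\mu)$ be the directed graph on $O$ with an arc $x\to y$ whenever some holder of $x$ prefers $y$ to $x$. Cycles are directed and visit no object twice. The graph has no loops, and it has a cycle of length two exactly when $\mu$ is not \textsl{pairwise efficient}. The following fact is standard.

\begin{lemma}\label{lem:cycle}
If $\mu$ is \textsl{non-wasteful} but not \textsl{Pareto efficient} at $R$, then $G(R,\mu)$ has a cycle.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\nu\neq\mu$ satisfy $\nu_i\mathbin{R_i}\mu_i$ for all $i$. If $\mu_i\neq\nu_i$, then $\mu_i\to\nu_i$ is an arc and $\nu_i$ is full at $\mu$. Its holders at $\mu$ cannot all share it with $i$ at $\nu$, so some $j$ has $\mu_j=\nu_i\neq\nu_j$. Hence every object in the nonempty finite set $\{\mu_i:\mu_i\neq\nu_i\}$ has an arc into that set, which yields a cycle.
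\end{proof}

We use \textsl{probabilistic monotonicity} only through the following immediate consequence.
\begin{itemize}
\item[$(\ast)$] If an agent moves an object down in her preferences, then no matching at which she does not hold that object loses probability.
\end{itemize}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:restricted}, and second proof of Theorem~\ref{th:main}}]\ \\
As before, only one implication needs proof. Let $\varphi$, defined on $\R^N$ or on $\uR^N$, be \textsl{probabilistically monotonic}, \textsl{ex-post pairwise efficient}, and \textsl{ex-post non-wasteful}, and suppose that it is not \textsl{ex-post Pareto efficient}. By Lemma~\ref{lem:cycle}, there are $R$ and $\mu$ with $\varphi_\mu(R)>0$ and a cycle $C$ in $G(R,\mu)$. Choose $R$, $\mu$, and $C$ so that $C$ is as short as possible.

By \textsl{pairwise efficiency}, $C$ has length at least three. Let $a\to b\to c$ be consecutive arcs of $C$. Let $i$ be a holder of $a$ who prefers $b$ to $a$, and let $j$ be a holder of $b$ who prefers $c$ to $b$. An arc $a\to c$ would shorten $C$, so $b\mathbin{P_i}a\mathbin{P_i}c$. Each of $a,b,c$ has an incoming arc, so on $\uR^N$ none of them is $\varnothing$. The two moves below therefore stay in the domain.\medskip

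\noindent\textbf{Step~1.} Every agent other than $i$ who prefers $b$ to $c$ and does not hold $b$ at $\mu$ moves $b$ to just below $c$. Call the new profile $R'$. By $(\ast)$, $\varphi_\mu(R')>0$. At $R'$, an agent who prefers $b$ to $c$ is either $i$ or a holder of $b$ at $\mu$ other than $j$. There are thus at most $q_b$ such agents.\medskip

\noindent\textbf{Step~2.} Agent $i$ moves $c$ to just above $a$. Call the new profile $R''$. At $R''$, still at most $q_b$ agents prefer $b$ to $c$, and $i$ is one of them.

Let $\eta$ be in the support of $\varphi(R'')$. If $\eta_i=c$, then $b$ is full at $\eta$ by \textsl{non-wastefulness}. Agent $i$ is not among its $q_b$ holders, so one of them prefers $c$ to $b$. That agent and $i$ would like to swap, contradicting \textsl{pairwise efficiency}. So $\eta_i\neq c$. Since $R'$ is recovered from $R''$ by letting $i$ move $c$ down, $(\ast)$ gives
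\[
\varphi_\eta(R')\geq\varphi_\eta(R'')\qquad\text{for every $\eta$ in the support of $\varphi(R'')$.}
\]
The right-hand sides add up to one. Hence $\varphi(R'')=\varphi(R')$, and $\varphi_\mu(R'')>0$.\medskip

The graph $G(R'',\mu)$ contains $a\to c$, because of agent $i$. It also contains every arc of $C$ that does not touch $b$: such an arc is due to an agent other than $i$, and she moved no object except possibly $b$. Replacing $a\to b\to c$ by $a\to c$ thus gives a cycle of $G(R'',\mu)$ that is shorter than $C$, a contradiction.
\end{proof}

Step~2 has a deterministic precursor in \citet[Appendix~C]{DK}. They also let an agent on a cycle rank further objects above her own, and use \textsl{pairwise efficiency} to show that she does not get them; related moves appear in \citet{GT} for housing markets. They then appeal to \textsl{strategy-proofness} and \textsl{non-bossiness}, and steer the whole cycle toward a common ranking. Here, minimizing over all profiles reduces the work to three objects. The appeal to incentives is replaced by the fact that probabilities add up to one, in the spirit of the non-bossiness property that \citet{Basteck} derives from \textsl{probabilistic monotonicity}.\medskip

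The deterministic results of \citet[Corollary~1 and Theorem~2]{DK} follow. Write $f(R)$ for the matching selected by a deterministic rule $f$. The rule is \emph{pairwise strategy-proof} if no group of one or two agents can change its reports so that no member is worse off and some member is better off.

\begin{corollary}[\textbf{Deterministic rules}]\label{cor:det}\ \\
A \textsl{pairwise strategy-proof} deterministic rule on $\R^N$ or on $\uR^N$ is \textsl{Pareto efficient} if and only if it is \textsl{pairwise efficient} and \textsl{non-wasteful}. If $\sum_{o\in O}q_o=n$, then \textsl{non-wastefulness} can be omitted.
\end{corollary}

\begin{proof}[\textbf{Proof}]
By Theorems~\ref{th:main} and~\ref{th:restricted}, it suffices to show that such a rule $f$ is monotonic. This is well known \citep[cf.][]{Papai,Takamiya,Alva}, and we recall the argument. Let $R'$ be a monotonic transformation of $R$ at $\mu=f(R)$, and let $\mu'=f(R')$. Changing one agent at a time, we may assume that the profiles differ only for agent $i$. If $\mu'_i\neq\mu_i$, then $\mu'_i\mathbin{P'_i}\mu_i$, since $i$ cannot manipulate at $R'$. But then $\mu'_i\mathbin{P_i}\mu_i$, and she can manipulate at $R$. So $\mu'_i=\mu_i$. If $\mu'_j\neq\mu_j$ for some other agent $j$, then $\{i,j\}$ can manipulate at whichever of the two profiles gives $j$ the worse object. Hence $\mu'=\mu$.
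\end{proof}

\section{Strengthening a previous characterization result}\label{sec:previous}

The \emph{Random Serial Dictatorship} rule draws an order of the agents uniformly at random and lets each in turn take her favorite object among those that are not yet full. A lottery rule satisfies \emph{equal treatment of equals} if exchanging the objects of two agents with identical preferences never changes the probability of a matching.

\citet[Theorem~1]{Basteck} proves that on $\R^N$, and on $\uR^N$ with $q_\varnothing=n$, Random Serial Dictatorship is the only lottery rule that satisfies \textsl{ex-post Pareto efficiency}, \textsl{probabilistic monotonicity}, and \textsl{equal treatment of equals}. \citet[Corollary~2]{DK} weaken the efficiency requirement on $\R^N$ and ask whether this can be done on $\uR^N$. Combining Basteck's result with Theorem~\ref{th:restricted} shows that it can.

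\begin{corollary}[\textbf{Characterizing Random Serial Dictatorship on $\bm{\uR^N}$}]\label{cor:RSD}\ \\
Let $q_\varnothing=n$. Random Serial Dictatorship is the only lottery rule on $\uR^N$ that satisfies \textsl{ex-post pairwise efficiency}, \textsl{ex-post non-wastefulness}, \textsl{probabilistic monotonicity}, and \textsl{equal treatment of equals}.
\end{corollary}

\section{Conclusion and open questions}\label{sec:conclusion}

The equivalence of \citet{DK} can be proved by exhibiting one swap at one profile. It can also be proved by shortening an improvement cycle by one object, and this route extends the equivalence to lottery rules on the domain where the null object is ranked last.\medskip

The second proof applies without change when the objects are divided into tiers, all agents rank the tiers in the same way, and rankings within tiers are unrestricted. No arc then leads to a worse tier, so a cycle lies within one tier and both moves stay in the domain. It would be interesting to know exactly which preference domains support the equivalence.\medskip

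\citeauthor{DK} also ask whether \textsl{strategy-proofness} alone can replace monotonicity for deterministic rules. Our proofs do not address this question, because both control the whole matching when preferences change. \citet{MNO} give a positive answer for obviously strategy-proof rules with unit capacities.

\end{document}
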